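# Ulam's Segment Motion Problem with Obstacles Is NP-Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

We study shortest motions of a line segment, or *rod*, that translates and rotates among polygonal obstacles in the plane. The classical measure, going back to Ulam, is the average length of the curves traced by the two endpoints. Optimal motions for this measure are well understood in the empty plane. With obstacles, hardness has been known only when the cost is the trace length of a single point, so that rotating about that point is free.

We prove that Ulam's problem with obstacles is NP-hard, even in a rectilinear domain. The same reduction covers the average trace length of any $k\ge 2$ evenly spaced points, the average over the whole rod, and the kinetic-energy metric. A variant covers a weighted sum of translation and rotation. The domains have linearly many vertices, so the Exponential Time Hypothesis also rules out algorithms that are subexponential in the number of vertices.

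## 1 Introduction

Carrying a ladder through a cluttered room is one of the oldest model problems in motion planning. A rod is the simplest robot whose orientation matters, and whether it can reach a given placement is decidable in near-quadratic time [14]. Much less is known about finding a *shortest* motion. The points of a rotating rod travel different distances, so we first have to decide what to measure.

Ulam [19] proposed adding the lengths of the two endpoint traces. Half of this sum is called $d_2$. More generally, $d_k$ is the mean trace length of $k\ge2$ evenly spaced points including both ends, $d_\infty$ is the mean over the entire rod, and $d_1$ is the trace length of one chosen point. Here we consider these measures in the presence of obstacles. As far as we know, the complexity has been open for all of them except $d_1$.

### 1.1 Previous Work

**Optimal motions without obstacles:** Gurevich and Dubovitskii solved Ulam's problem in the empty plane. Icking, Rote, Welzl, and Yap [10] gave an elementary characterisation of the $d_2$-optimal motions. Grozev and Nikolov [9] recently determined, in any dimension, when the two natural lower bounds are attained. Chen and Ierardi [8] characterised the fastest motions under a speed limit on every point of the rod.

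**Optimal motions with obstacles:** Polynomial-time algorithms are known for restricted classes of motions. Papadimitriou and Silverberg [17] let a reference point travel along straight segments between obstacle vertices, and minimise its trace length or a weighted sum of this length and the rotation. Sharir [18] improved the running time for the trace length. O'Rourke [16] treats a restricted case of $d_\infty$. See Mitchell's survey [15] for further references.

The closest results to ours are due to Asano, Kirkpatrick, and Yap. They show that unrestricted $d_1$-optimal motion is NP-hard, both for an interior reference point [2] and for an endpoint [3], and they give an approximation scheme [4]. Their reductions build on the path encoding of Canny and Reif [7]. Since $d_1$ does not charge for rotation about the reference point, these results do not imply hardness for the other measures. For two translating squares, Agarwal et al. [1] show that minimising the makespan is NP-hard.

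**Encoding sums by curves:** Storing a partial sum in the position of a curve, and adding a number by letting the curve choose between two openings, is an established technique. It has been used for the shortcut Fréchet distance [6] and for minimum-link paths [13]. Buchin et al. [5] use it with a curve that goes back and forth through prescribed points. We use this technique too, storing the sum in the slope of the rod. In those problems the curve consists of straight edges, which transmit the sum exactly. A rod can change its slope at any moment, so we have to determine what such a change costs.

### 1.2 Our Contributions

We show that optimal rod motion is NP-hard for $d_2$, for every $d_k$ with $k\ge 3$, and for $d_\infty$ (see Table 1). These are special cases of Theorem 10, which allows any weighting of the points of the rod that has its mean at the midpoint and positive rational variance.

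**Table 1.** Complexity of unrestricted optimal rod motion among polygonal obstacles.

| Cost measure | Complexity |
|---|---|
| $d_1$ | NP-hard [2, 3] |
| $d_2$ (Ulam's measure) | NP-hard (Corollary 11) |
| $d_k$ for $k\ge3$, and $d_\infty$ | NP-hard (Corollary 11) |
| kinetic-energy metric | NP-hard (Corollary 11) |
| midpoint trace plus $c\,\cdot$ rotation, for $c$ below half the rod length | NP-hard (Theorem 12) |

The reduction is from PARTITION. The rod has to travel back and forth through a wall, choosing one of two nearby windows each time. Each choice changes its preferred slope by an amount proportional to one input number. If these changes do not cancel, the rod has to correct its slope at extra cost. The main work is to bound this cost for *all* motions, with an error smaller than the gap of the reduction.

Our results are weak NP-hardness results, so they do not exclude an FPTAS. We do not claim membership in NP. The reduction uses holes, and it does not cover off-centre weightings or the speed-limit measure of [8].

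## 2 Preliminaries

This section fixes the notation and defines the cost measures.

### 2.1 Placements and Motions

The rod has length $2$. Write $e=e(\theta)=(\cos\theta,\sin\theta)$ and $e^\perp=(-\sin\theta,\cos\theta)$. A *placement* is a pair $(m,\theta)$ of a midpoint and an angle. For $s\in\mathbb R$, let $p_s=m+se$. The rod is $\{p_s: |s|\le1\}$, and its *ends* are $p_{-1}$ and $p_1$.

A *motion* is a Lipschitz map $t\mapsto(m(t),\theta(t))$ on an interval. Any continuous motion of finite cost under the measures below can be reparametrised to be Lipschitz. A motion is *feasible* in a closed polygonal domain $P$ if the rod stays in $P$. The motions we construct stay in the interior of $P$, so it makes no difference whether contact with obstacles is allowed.

### 2.2 Cost Measures

Call a probability measure $\mu$ on $\mathbb R$ *balanced* if it has bounded support, $\int s\,d\mu=0$, and $\rho^2=\int s^2\,d\mu$ is a positive rational number. Define the *mean trace length*, the *kinetic length*, and the *weighted sum* of a motion by

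$$
D_\mu=\iint\|\dot p_s\|\,d\mu(s)\,dt,\qquad
K_\rho=\int\sqrt{\|\dot m\|^2+\rho^2\dot\theta^2}\,dt,\qquad
S_c=\int\big(\|\dot m\|+c|\dot\theta|\big)\,dt .
$$

We get $d_k$ from the uniform measure on $k$ evenly spaced points, with $\rho^2=\frac{k+1}{3(k-1)}$. We get $d_\infty$ from the uniform measure on $[-1,1]$, with $\rho^2=\frac13$. The kinetic length is the Riemannian length given by the kinetic energy of a rod with radius of gyration $\rho$.

**Observation 1.** *If $\mu$ is balanced, then $D_\mu\le K_\rho$ and $\int(\|\dot m\|+|\dot\theta|)\,dt=O(D_\mu)$, with a constant depending only on $\mu$.*

*Proof.* We have $\dot p_s=\dot m+s\dot\theta e^\perp$. Thus $\int\|\dot p_s\|^2d\mu=\|\dot m\|^2+\rho^2\dot\theta^2$, and the Cauchy–Schwarz inequality gives the first claim. The second follows from $\dot m=\int\dot p_s\,d\mu$ and $\rho^2\dot\theta=\int s\langle\dot p_s,e^\perp\rangle\,d\mu$. ∎

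## 3 Hardness Results

We first describe the domain and the structure of the motions in it. We then analyse the mean trace length and the kinetic length together, and finally turn to the weighted sum. For a fixed cost measure, we consider the following problem.

**Problem 2.** OPTIMAL ROD MOTION: Given a polygonal domain $P$ with rational vertices, source and target placements with rational ends, and a rational threshold $T$, decide if some feasible motion from the source to the target has cost at most $T$.

We reduce from the following NP-hard problem [12].

**Problem 3.** PARTITION: Given positive integers $a_1,\dots,a_n$, decide if there are signs such that $\pm a_1\pm\dots\pm a_n=0$.

### 3.1 Basic Construction

Let $N=\max(N_0,\sum_j a_j)$, where $N_0$ is a sufficiently large integer. Both $N_0$ and the constants in $O(\cdot)$ depend only on the cost measure. Note that $n\le N$. Set

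$$
\delta_j=a_j/N^2,\qquad \varepsilon=N^{-31},\qquad \xi=\varepsilon^3,\qquad \sigma_j=(-1)^{j-1}.
$$

We also use a parameter $g$ with $\varepsilon^2\le g\le N^{-9}$, to be fixed later. In the box $[-3,3]\times[-2\varepsilon,(2n+2)\varepsilon]$ we place the following obstacles (see Figure 1).

- For $0\le j\le n$, *baffle* $j$ consists of the points with $\sigma_jx\le g-\xi$ and $|y-2j\varepsilon|\le\xi^2$.
- The *wall* consists of the points with $|x|\le\xi^2$, except those with $|y-(2j-1\pm\delta_j)\varepsilon|<\xi$ for some $1\le j\le n$.

The source is the placement with $\theta=0$ and $p_1=(-g,0)$. The target is the placement with $\theta=0$ and $p_{-\sigma_n}=(\sigma_ng,2n\varepsilon)$. Let $P$ be the closure of the component of the free space that contains the source. It is rectilinear, has $O(n)$ vertices, and its coordinates have $O(\log N)$ bits.

For each $j$, the wall leaves two disjoint segments of length $2\xi$ on the line $x=0$, centred at heights $(2j-1\pm\delta_j)\varepsilon$. We call them *windows* and denote their union by $W_j$.

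```
+--------------------+--------------------+
|                    |                    |
|  target o-----o ===+====================+  baffle 2
|                    |                    |
|                                         |  window
|                    #      <-- run 2     |
|                                         |  window
|                    |                    |
+====================+===                 |  baffle 1
|                    |                    |
|                                         |  window
|     run 1 -->      #                    |
|                                         |  window
|                    |                    |
|  source o-----o ===+====================+  baffle 0
|                    |                    |
+--------------------+--------------------+
```

**Figure 1.** The construction for $n=2$, not to scale. Each baffle extends past the wall by about $g$.

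In *run* $j$, the rod travels in horizontal direction $\sigma_j$ from the tip of baffle $j-1$, through $W_j$, to the tip of baffle $j$. Its *leading end* is $p_{\sigma_j}$ and its *trailing end* is $p_{-\sigma_j}$. The trailing end of one run is the leading end of the next. We first show that every motion splits into such runs.

**Lemma 4.** *Every feasible motion on $[0,1]$ from the source to the target has $|\theta|\le6N\varepsilon$ throughout. Moreover, there are $h_j\in\{-\delta_j,\delta_j\}$ and times*
$$0=\tau_0<t_1<t_1'<\tau_1<\dots<t_n<t_n'<\tau_n=1$$
*with the following properties.*

1. *At time $\tau_j$, the end $p_{-\sigma_j}$ satisfies $y=2j\varepsilon$ and $\sigma_jx\ge g-\xi$.*
2. *Throughout $[t_j,t_j']$, the rod meets the window centred at height $(2j-1+h_j)\varepsilon$. This window contains the leading end of run $j$ at time $t_j$, and the trailing end at time $t_j'$.*

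*Proof.* The height of the box gives $|\sin\theta|\le(n+2)\varepsilon$. Since $\theta$ is continuous and starts at $0$, the bound on $\theta$ follows.

Let $\Gamma_j$ be the polyline with vertices
$$(-3\sigma_j,2j\varepsilon),\quad(0,2j\varepsilon),\quad(0,(2j-2)\varepsilon),\quad(3\sigma_j,(2j-2)\varepsilon).$$
It splits the box into a lower and an upper part, and it meets $P$ only in $W_j$. The source lies strictly below it and the target strictly above it.

Let $t_j'$ be the first time at which the trailing end of run $j$ is in $W_j$. At that time the rod extends from $W_j$ in direction $\sigma_j$, so the leading end is strictly above $\Gamma_j$. Let $t_j$ be the last earlier time at which the leading end is in $W_j$. During $(t_j,t_j')$ the ends are on opposite sides of $\Gamma_j$, so the rod meets $W_j$. The rod is never vertical, so its intersection with the line $x=0$ moves continuously and stays in one window. This gives property 2.

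For $1\le j<n$, the end $p_{-\sigma_j}=p_{\sigma_{j+1}}$ lies in $W_{j+1}$ at time $t_{j+1}$, and hence above $\Gamma_j$. It first meets $\Gamma_j$ at time $t_j'$, so $t_j'<t_{j+1}$. At some time $\tau_j$ in between, its height is $2j\varepsilon$. As it avoids baffle $j$, property 1 follows. For $j=0$ and $j=n$, property 1 holds by the choice of source and target. ∎

We describe run $j$ in the *local frame* $X=\sigma_jx$, $Y=y-(2j-1)\varepsilon$, where the angle of the rod is $\sigma_j\theta$. In this frame the rod travels to the right, and we relabel its points so that the leading end is $p_1$. The two baffles lie at $Y=\pm\varepsilon$, and the windows are centred at $(0,\pm\varepsilon\delta_j)$.

A half-turn about the origin swaps the two baffles, the two windows, and the roles of the ends, and it preserves the slope of the rod. These changes of frame at most replace $\mu$ by its mirror image, which is balanced with the same $\rho$.

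Next we define the motions that we use for yes-instances.

**Definition 5.** Let $0<\lambda\le1$ and $h_j\in\{-\delta_j,\delta_j\}$. Let $\kappa_0,\dots,\kappa_n$ satisfy $\kappa_0=\kappa_n=0$ and $|\kappa_j|\le\lambda/10$. For run $j$, write $h=h_j$, $u_0=\sigma_j\kappa_{j-1}$, $u_3=\sigma_j\kappa_j$, and

$$u_1=u_0+\lambda(1+h),\qquad u_2=u_3+\lambda(1-h).\tag{1}$$

A *canonical motion* performs each run in three phases, given here in the local frame.

- *Entry.* The leading end moves at constant velocity from $(-g,-\varepsilon)$ to $(0,\varepsilon h)$. The angle changes at a constant rate from $\varepsilon u_0$ to $\varepsilon u_1$.
- *Pass.* The midpoint is $(0,\varepsilon h)+re(\theta)$, with $r$ going from $-1$ to $1$. The angle $\theta$ is a monotone Lipschitz function of $r$ going from $\varepsilon u_1$ to $\varepsilon u_2$.
- *Exit.* The trailing end moves at constant velocity from $(0,\varepsilon h)$ to $(g,\varepsilon)$. The angle changes at a constant rate from $\varepsilon u_2$ to $\varepsilon u_3$.

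The exit is a time-reversed half-turn of an entry, with $(u_3,u_2,-h)$ in place of $(u_0,u_1,h)$. So it will suffice to analyse entries and passes.

**Lemma 6.** *Every canonical motion leads from the source to the target within the interior of $P$.*

*Proof.* The phases fit together, and run $j$ ends in the placement where run $j+1$ starts. We always have $|X|\le2+g$. Since $|h|\le1/10$, we have $u_1,u_2\in[0.8\lambda,1.2\lambda]$, and so $|\tan\theta|\le2\varepsilon$ throughout.

Consider an entry at time $t\in[0,1]$, and let $w=1+h$. The leading end is at $(-g+tg,\,-\varepsilon+t\varepsilon w)$. The other end has height
$$\varepsilon\big(-1+tw(1-2\lambda)-2u_0\big)+O(\varepsilon^3).$$
So all points of the rod have $-2.5\varepsilon<Y<0.5\varepsilon$, and only the lower baffle and the wall need checking.

A point of the rod with $X\ge-g+\xi$ exists only if $tg\ge\xi$, and it is horizontally within $tg$ of the leading end. Its height is at least
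$$-\varepsilon+t\varepsilon w-2tg\varepsilon\ \ge\ -\varepsilon+t\varepsilon/2\ \ge\ -\varepsilon+\xi\varepsilon/(2g)\ >\ -\varepsilon+\xi^2 .$$
Thus it clears the baffle. A point with $X\ge-\xi^2$ exists only if $(1-t)g\le\xi^2$. Its height then differs from $\varepsilon h$ by at most $2\varepsilon\xi^2/g+2\varepsilon\xi^2<\xi$, so it clears the wall.

During a pass, the rod contains $(0,\varepsilon h)$ and has $0<\theta\le1.2\varepsilon$. Hence $|Y|\le2.5\varepsilon$ for all its points, and it clears the wall. Its points with $X\ge-g$ have $Y>-\varepsilon/2$, and those with $X\le g$ have $Y<\varepsilon/2$. So it also clears both baffles. ∎

### 3.2 Mean Trace Length and Kinetic Length

Fix a balanced measure $\mu$ and set $g=N^{-9}$, so that $\varepsilon^4N^4/g^3=\varepsilon^3$. Define the positive constants

$$
\lambda=\frac1{1+\rho^2},\qquad I=\int_{-1}^1\frac{dr}{r^2+\rho^2}=\frac2\rho\arctan\frac1\rho,\qquad \gamma=\lambda(2+I).
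$$

Canonical motions in this section use this value of $\lambda$. For each phase, we prove a lower bound on $D_\mu$ for arbitrary motions and a matching upper bound on $K_\rho$ for the canonical motion.

**Entry level.** Define

$$
F(u,u',w)=\frac{(1-\lambda)w^2}{2g}+\frac{(u'-u-\lambda w)^2}{2\lambda g}+\frac{u'^2-u^2}{2}.
$$

As $g$ is tiny, the middle term all but forces $u'=u+\lambda w$. This is how the choice of window changes the slope.

**Lemma 7.** *Let $|h|\le1/10$, $w=1+h$, and $|u|,|u'|\le6N$.*

1. *Suppose a motion starts with angle $\varepsilon u$ and leading end at $(X,-\varepsilon)$, where $X\le-g+\xi$. Suppose it finishes with angle $\varepsilon u'$ and leading end in the window centred at $(0,\varepsilon h)$. Then $D_\mu\ge g+\varepsilon^2F(u,u',w)-O(\varepsilon^3)$.*
2. *A canonical entry has $K_\rho\le g+\varepsilon^2F(u_0,u_1,w)+O(\varepsilon^3)$.*

*Proof.* For the first claim, we bound each trace by the distance between its first and last point. Let $d=u'-u$, and use $p_s=p_1-(1-s)e$. For $s$ in the support of $\mu$, the horizontal displacement of $p_s$ is at least $H_s$ and the vertical displacement is $V_s$, where

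$$
H_s=g+\tfrac12(1-s)\varepsilon^2(u'^2-u^2)-O(\varepsilon^3),\qquad
V_s=\varepsilon\big(w-(1-s)d\big)+O(\varepsilon^3N^3).
$$

In particular, $H_s=g+O(\varepsilon^2N^2)>0$ and $V_s=O(\varepsilon N)$. From $\sqrt{H^2+V^2}\ge H+\frac{V^2}{2H}-\frac{V^4}{8H^3}$, the trace of $p_s$ has length at least

$$
g+\tfrac12(1-s)\varepsilon^2(u'^2-u^2)+\frac{\varepsilon^2(w-(1-s)d)^2}{2g}-O\!\left(\varepsilon^3+\frac{\varepsilon^4N^4}{g^3}\right).
$$

We integrate over $\mu$. Since $\int(1-s)\,d\mu=1$ and $\int(1-s)^2d\mu=1/\lambda$, we have
$$\int\big(w-(1-s)d\big)^2d\mu=(1-\lambda)w^2+\frac{(d-\lambda w)^2}{\lambda},$$
and the claim follows.

For the second claim, parametrise the entry over $[0,1]$. Then $\dot\theta=\lambda\varepsilon w$ and $\dot m=(g,\varepsilon w)-\dot\theta e^\perp$. Using $\lambda(1+\rho^2)=1$, we get

$$
\begin{aligned}
\|\dot m\|^2+\rho^2\dot\theta^2
&=g^2+\varepsilon^2w^2(1+\lambda-2\lambda\cos\theta)+2\lambda\varepsilon wg\sin\theta\\
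&=g^2+(1-\lambda)\varepsilon^2w^2+2\lambda\varepsilon wg\,\theta+O(\varepsilon^4).
\end{aligned}
$$

Now apply $\sqrt{g^2+z}\le g+z/(2g)$. The mean of $\theta$ is $\varepsilon(u_0+u_1)/2$ and $\lambda w=u_1-u_0$, so the term containing $\theta$ contributes $\varepsilon^2(u_1^2-u_0^2)/2$. The middle term of $F(u_0,u_1,w)$ is zero, which completes the proof. ∎

**Pass level.** Inside a window the rod may slide and turn freely, and it may even back up. We bound the cost by a standard calibration argument, projecting each velocity onto a suitable unit vector. Define
$$G(u,u')=\frac{(u'-u)^2}{2I}.$$

**Lemma 8.** *Let $|u|,|u'|\le6N$.*

1. *Suppose the rod meets a fixed window throughout a motion. Suppose it starts with angle $\varepsilon u$ and leading end in the window, and finishes with angle $\varepsilon u'$ and trailing end in the window. Then $D_\mu\ge2+\varepsilon^2G(u,u')-O(\varepsilon^3)$.*
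2. *A canonical pass can be performed with $K_\rho\le2+\varepsilon^2G(u_1,u_2)$.*

*Proof.* For the first claim, we may assume $D_\mu\le3$, as otherwise it is immediate. Let $o$ be the centre of the window, and write $m=o+re+ze^\perp$. Some point of the rod is always within $\xi$ of $o$, so $|z|\le\xi$ and $|r|\le1+\xi$. The coordinate $r$ starts within $\xi$ of $-1$ and finishes within $\xi$ of $1$. We have

$$\dot p_s=(\dot r-z\dot\theta)\,e+\big((r+s)\dot\theta+\dot z\big)\,e^\perp .$$

Observation 1 and $\dot r=\langle\dot m,e\rangle+z\dot\theta$ give $\int(|\dot r|+|\dot\theta|)\,dt=O(1)$. Put

$$\alpha=\frac{\varepsilon(u'-u)}{I},\qquad f_s(r)=\frac{\alpha(r+s)}{r^2+\rho^2}=O(\varepsilon N).$$

Project $\dot p_s$ onto the unit vector $\sqrt{1-f_s^2}\,e+f_se^\perp$ and integrate over $\mu$. Since $\int(r+s)^2d\mu=r^2+\rho^2$, we obtain

$$\int\|\dot p_s\|\,d\mu\ \ge\ A(r)\,\dot r+\alpha\dot\theta-A(r)\,z\dot\theta+B(r)\,\dot z,$$

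where

$$A(r)=\int\sqrt{1-f_s^2}\,d\mu=1-\frac{\alpha^2}{2(r^2+\rho^2)}+O(\alpha^4),\qquad B(r)=\frac{\alpha r}{r^2+\rho^2}.$$

We integrate the four terms over time.

- The first depends only on the initial and final values of $r$, and gives $2-\alpha^2I/2+O(\xi+\alpha^4)$.
- The second gives $\alpha\varepsilon(u'-u)=\alpha^2I$.
- The third gives $O(\xi)$, since $|A|\le1$ and $|z|\le\xi$.
- The fourth gives $[B(r)z]-\int B'(r)\,\dot r\,z\,dt=O(\xi)$, by integration by parts.

As $\alpha^4=O(\varepsilon^3)$, the total is $2+\alpha^2I/2-O(\varepsilon^3)$, and $\alpha^2I/2=\varepsilon^2G(u,u')$.

For the second claim, let $\alpha=\varepsilon(u_2-u_1)/I$ and choose $d\theta/dr=\alpha/(r^2+\rho^2)$. Then
$$K_\rho=\int_{-1}^1\sqrt{1+\frac{\alpha^2}{r^2+\rho^2}}\,dr\le2+\frac{\alpha^2I}2.\qquad∎$$

**Run level.** The three phases of a run together give the function

$$\Phi(u_0,u_1,u_2,u_3,h)=F(u_0,u_1,1+h)+G(u_1,u_2)+F(u_3,u_2,1-h).$$

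We now eliminate the two intermediate angles. Define

$$
\begin{aligned}
C(h)&=(1+h^2)\Big(\frac{1-\lambda}{g}+\lambda^2\Big)-\frac{\lambda^2h^2(4+I)}2,\\
\Psi(u_0,u_3,h)&=C(h)+\lambda(u_0+u_3)+\frac{(u_3-u_0-\gamma h)^2}{2I}.
\end{aligned}
$$

The function $C$ is even, so it does not favour either window.

**Lemma 9.** *Let $|h|\le1/10$ and $|u_0|,|u_3|\le6N$. If $u_1$ and $u_2$ are given by (1), then $\Phi=\Psi$. For arbitrary $u_1$ and $u_2$, we have $\Phi\ge\Psi-O(gN^2)$.*

*Proof.* Assume (1), and let $v=u_3-u_0$. Then $u_2-u_1=v-2\lambda h$, and
$$\frac{u_1^2-u_0^2}2+\frac{u_2^2-u_3^2}2=\lambda(u_0+u_3)-\lambda hv+\lambda^2(1+h^2).$$
The terms of $\Phi$ containing $1/g$ sum to $(1-\lambda)(1+h^2)/g$. Completing the square gives
$$\frac{(v-2\lambda h)^2}{2I}-\lambda hv=\frac{(v-\gamma h)^2}{2I}-\frac{\lambda^2h^2(4+I)}2 .$$
Together these identities show that $\Phi=\Psi$.

Now let $u_1$ and $u_2$ differ from their values in (1) by $\zeta_1$ and $\zeta_2$. The terms containing $1/g$ increase by $(\zeta_1^2+\zeta_2^2)/(2\lambda g)$. The remaining terms form a convex quadratic in $(u_1,u_2)$ whose gradient at the point (1) is $O(N)$. Therefore
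$$\Phi-\Psi\ \ge\ \sum_{i=1}^2\Big(\frac{\zeta_i^2}{2\lambda g}-O(N)\,|\zeta_i|\Big)\ \ge\ -O(gN^2).\qquad∎$$

**Motion level.** Summing over the runs gives our main result.

**Theorem 10.** *Let $\mu$ be balanced with variance $\rho^2$. OPTIMAL ROD MOTION is NP-hard for every cost measure that lies between $D_\mu$ and $K_\rho$ on all motions. This holds even if the domain is rectilinear and the source and target are horizontal.*

*Proof.* Given an instance of PARTITION, construct $P$, the source, and the target as above. Let

$$T_0=n(2+2g)+\varepsilon^2\sum_{j=1}^nC(\delta_j),\qquad \Delta=\frac{\gamma^2\varepsilon^2}{2IN^5}.$$

Choose a rational threshold $T$ within $\Delta/8$ of $T_0+\Delta/2$. This requires $O(\log N)$ bits of the constant $I$, so the reduction takes polynomial time.

Let $h_j\in\{-\delta_j,\delta_j\}$, and let $\kappa_0,\dots,\kappa_n$ be reals with $\kappa_0=\kappa_n=0$. Since the signs $\sigma_j$ alternate, $\sum_j\sigma_j(\kappa_{j-1}+\kappa_j)=0$. Hence

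$$
\sum_{j=1}^n\Big(2+2g+\varepsilon^2\Psi(\sigma_j\kappa_{j-1},\sigma_j\kappa_j,h_j)\Big)
=T_0+\frac{\varepsilon^2}{2I}\sum_{j=1}^n(\kappa_j-\kappa_{j-1}-\gamma\sigma_jh_j)^2.\tag{2}
$$

First, suppose we have a yes-instance. Choose the $h_j$ so that $\sum_j\sigma_jh_j=0$, and set $\kappa_j=\gamma\sum_{i\le j}\sigma_ih_i$. Then $\kappa_0=\kappa_n=0$ and $|\kappa_j|\le\gamma/N\le\lambda/10$. Take the corresponding canonical motion, with the passes of Lemma 8. It is feasible by Lemma 6. Every square in (2) vanishes, so Lemmas 7–9 give
$$K_\rho\le T_0+O(n\varepsilon^3)\le T_0+\Delta/4<T.$$

Now suppose we have a no-instance, and take any feasible motion from the source to the target. Apply Lemma 4 and let $\kappa_j=\theta(\tau_j)/\varepsilon$, so $\kappa_0=\kappa_n=0$. For run $j$, let $\varepsilon u_0,\dots,\varepsilon u_3$ be the angles in the local frame at times $\tau_{j-1},t_j,t_j',\tau_j$.

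Lemma 7 applies to $[\tau_{j-1},t_j]$ and Lemma 8 applies to $[t_j,t_j']$. After a half-turn and time reversal, Lemma 7 also applies to $[t_j',\tau_j]$. By Lemma 9, the mean trace length on $[\tau_{j-1},\tau_j]$ is thus at least
$$2+2g+\varepsilon^2\Psi(\sigma_j\kappa_{j-1},\sigma_j\kappa_j,h_j)-O(\varepsilon^3+\varepsilon^2gN^2).$$

The $n$ quantities that are squared in (2) sum to $-\gamma\sum_j\sigma_jh_j$. In a no-instance, this has absolute value at least $\gamma/N^2$. By the Cauchy–Schwarz inequality, their squares sum to at least $\gamma^2/(nN^4)\ge\gamma^2/N^5$. The errors sum to $O(\varepsilon^2N^{-6})$, which is at most $\Delta/4$ because $N\ge N_0$. Therefore
$$D_\mu\ge T_0+3\Delta/4>T.$$

So for any cost between $D_\mu$ and $K_\rho$, a motion of cost at most $T$ exists exactly for the yes-instances. ∎

**Corollary 11.** *OPTIMAL ROD MOTION is NP-hard for $d_2$, for every fixed $d_k$ with $k\ge3$, for $d_\infty$, and for $K_\rho$ with any fixed rational $\rho^2>0$.*

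*Proof.* By Observation 1, Theorem 10 applies to both $D_\mu$ and $K_\rho$. The measures defining $d_k$ and $d_\infty$ are balanced. For $K_\rho$, take $\mu$ uniform on $\{-\rho,\rho\}$. ∎

### 3.3 Weighted Sum of Translation and Rotation

For $S_c$ we use the same construction with shorter baffle tips. The analysis is simpler, as a change of slope now has linear cost.

**Theorem 12.** *For every fixed rational $c$ with $0<c<1$, OPTIMAL ROD MOTION is NP-hard for $S_c$, even if the domain is rectilinear and the source and target are horizontal.*

*Proof.* Set $g=\varepsilon^2$, $c'=\min(c,1-c)$, and $T=n(2+2c\varepsilon)+c'\varepsilon/N^2$.

For a yes-instance, choose the $h_j$ so that $\sum_j\sigma_jh_j=0$. Take the canonical motion with $\lambda=1$ and $\kappa_j=2\sum_{i\le j}\sigma_ih_i$, which is feasible by Lemma 6. By (1), we have $u_1=u_2$ in every run, so each pass is a translation of cost $2$. In an entry with $w=1+h$, the rod rotates by $\varepsilon w$, and
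$$\dot m=\big(g+\varepsilon w\sin\theta,\ \varepsilon w(1-\cos\theta)\big)=O(\varepsilon^2).$$
An entry and the corresponding exit therefore cost $2c\varepsilon+O(\varepsilon^2)$ together. The total is $n(2+2c\varepsilon)+O(n\varepsilon^2)<T$.

For a no-instance, split any feasible motion using Lemma 4, and define $\kappa_j$ and $u_0,\dots,u_3$ as in the proof of Theorem 10. Let $w=1+h_j$ and $d=u_1-u_0$. During $[\tau_{j-1},t_j]$ the leading end rises by $\varepsilon w+O(\xi)$, so the midpoint rises by $\varepsilon(w-d)+O(\varepsilon^2)$. The cost of this part is at least
$$\varepsilon\big(|w-d|+c|d|\big)-O(\varepsilon^2)\ \ge\ \varepsilon\big(cw+(1-c)|d-w|\big)-O(\varepsilon^2).$$
The same bound holds on $[t_j',\tau_j]$ with $w=1-h_j$ and $d=u_2-u_3$. During $[t_j,t_j']$ the midpoint moves horizontally by $\cos\varepsilon u_1+\cos\varepsilon u_2$, so this part costs at least $2+c\varepsilon|u_2-u_1|-O(\varepsilon^2N^2)$.

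By the triangle inequality, run $j$ costs at least
$$2+2c\varepsilon+c'\varepsilon\,|\kappa_j-\kappa_{j-1}-2\sigma_jh_j|-O(\varepsilon^2N^2).$$
Summing over $j$ and using $|\sum_j\sigma_jh_j|\ge N^{-2}$, we obtain
$$S_c\ge n(2+2c\varepsilon)+2c'\varepsilon/N^2-O(\varepsilon^2N^3)>T.\qquad∎$$

### 3.4 Consequences for Running Time

Jansen, Land, and Land [11] show that, under the Exponential Time Hypothesis (ETH), SUBSET SUM on $n$ numbers with input length $L$ cannot be solved in time $2^{o(n)}L^{O(1)}$. The textbook reduction to PARTITION adds at most two numbers, so the same bound holds for PARTITION.

**Corollary 13.** *The following hold for each cost measure of Theorems 10 and 12, where $L$ denotes the input length.*

1. *Under ETH, OPTIMAL ROD MOTION in domains with $v$ vertices cannot be solved in time $2^{o(v)}L^{O(1)}$.*
2. *Unless P = NP, the optimal cost cannot be approximated within a factor $1+\eta$ in time polynomial in $L$ and $\log(1/\eta)$.*

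*Proof.* Our domains have $v=O(n)$ vertices, which gives the first claim. In both reductions $T=O(n)$, and the optimal costs of yes-instances and no-instances are separated around $T$ by a gap of at least $N^{-O(1)}$. An approximation with $\log(1/\eta)=O(\log N)$ would therefore decide PARTITION, which gives the second claim. ∎
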